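\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Random SU(2)-symmetric spin-$S$ chains with every tunneling exponent between $0$ and $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known infinite-randomness phases of random SU(2)-symmetric spin-$S$ chains have tunneling exponent $\psi=1/2$ or $1/3$. Using the strong-disorder renormalization group, we show that every $\psi$ in $(0,1/2)$ occurs, for every $S\geq1$, with independent and identically distributed nearest-neighbor bonds. When the quadrupolar coupling dominates, two spins bind into their difference, and every geometric distribution of spin sizes is stationary. This gives a line of fixed points with $\psi=(1-q)/2$, where $q$ is the ratio of the geometric distribution. We solve the flow exactly for two ensembles that sweep out the whole line. In the simpler one, $q$ is the concentration of ferromagnetic bonds. Weak couplings of other ranks and short-range correlations in the disorder are irrelevant. In particular, $1/\psi$ need not be an integer in a chain with short-range interactions and uncorrelated disorder.
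\end{abstract}

\maketitle

\section{Introduction}

Strong disorder can replace the power-law dynamical scaling of a quantum chain by activated scaling, in which an energy $\Omega$ and a length $L$ are related by $|\ln\Omega|\sim L^{\psi}$. The tunneling exponent $\psi$ then controls the low-temperature thermodynamics. The standard example is the random antiferromagnetic (AF) Heisenberg chain. There the strong-disorder renormalization group (SDRG) \cite{MDH} leads to an infinite-randomness fixed point with $\psi=1/2$ \cite{Fisher}.

Other values were found later, at multicritical points of spin-$S$ chains \cite{DH}, in SU($N$) and SO($N$) chains \cite{HM,QLHM}, and in anyonic chains \cite{FLTR}. All are of the form $1/N$ with $N$ an integer. Quito, Lopes, Hoyos and Miranda \cite{QLHM} asked whether $1/\psi$ can be a noninteger when the renormalized couplings join only nearest neighbors and the disorder has only short-range correlations. The known ways of tuning $\psi$, such as long-range correlations \cite{RI} or long-range interactions \cite{Juhasz}, violate these conditions. Roberts and Motrunich \cite{RM} derived a line of fixed points in a random XY chain, along which correlation exponents vary but $\psi=1/2$. Their numerics on the interacting XYZ chain leave open whether $\psi$ varies there.

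For general SU(2)-symmetric spin-$S$ chains, Quito, Hoyos and Miranda \cite{QHM}, extending their work on $S=1$ \cite{QHM1}, found four phases. These are a pairwise random singlet phase with $\psi=1/2$, a triplewise one with $\psi=1/3$ for some integer spins, a ferromagnetic (FM) phase, and the finite-disorder large spin phase of Ref.~\cite{WFSL}. They concluded that no phase has an arbitrarily small tunneling exponent.

In this paper we show that the same Hamiltonian, treated with the same decimation rules, has a continuum of further phases, with
\begin{equation}
\psi=\frac{1-q}{2},\qquad 0<q<1. \label{main}
\end{equation}
They exist for every integer or half-integer $S\geq1$, including the bilinear-biquadratic spin-1 chain. This enlarges the classification of Ref.~\cite{QHM} and answers the question of Ref.~\cite{QLHM}. The new phases arise when the direction of the coupling vector changes from bond to bond, whereas the flows mapped in Ref.~\cite{QHM} start from a uniform direction. All our statements concern the SDRG flow, with the usual approximation spelled out in Sec.~\ref{method}.

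Section~\ref{model} defines the model, and Sec.~\ref{method} derives the properties of the decimations that we need. Section~\ref{tech} outlines the flow. The fixed points and their stability are treated in Sec.~\ref{fp}, and two ensembles are solved in Sec.~\ref{ens}. We conclude in Secs.~\ref{sum} and \ref{out}. Correlated disorder is treated in the Appendix.

\section{Model}\label{model}

We consider
\begin{equation}
H=\sum_i\sum_{J\geq1}K_i^{(J)}\hat O_J(\mathbf S_i,\mathbf S_{i+1}),
\end{equation}
where $\hat O_J$ is the scalar product of the rank-$J$ irreducible spherical tensors $Y_J$ of two spins \cite{YB,QHM}. All bare spins have size $S\geq1$.

Renormalized spins can have other sizes, so take a bond between spins $a$ and $b$. In the multiplet of total spin $c$, the eigenvalue of $\hat O_J$ is $(-1)^JN_J(a)N_J(b)\,w_J(a,b|c)$ \cite{Edmonds}. Here $N_J(a)=\langle a\|Y_J\|a\rangle/\sqrt{2a+1}$ is positive for $J\leq2a$ and zero otherwise, and
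\begin{align}
w_J(a,b|c)={}&(-1)^{a+b+c+J}\sqrt{(2a+1)(2b+1)}\nonumber\\
&\times\begin{Bmatrix}a&b&c\\ b&a&J\end{Bmatrix}.
\end{align}
In terms of $k^{(J)}=(-1)^{J+1}N_J(a)N_J(b)K^{(J)}$, the levels of the bond are
\begin{equation}
E(c)=-\sum_Jk^{(J)}w_J(a,b|c). \label{E}
\end{equation}
The AF hyper-octant of Ref.~\cite{QHM} is the region where all $k^{(J)}>0$.

We mainly need ranks 1 and 2. Let $A=a(a+1)$ and $B=b(b+1)$, and let $\xi=[c(c+1)-A-B]/2$ be the scalar product of the two spins. Then
\begin{equation}
w_1=-\frac{\xi}{\sqrt{AB}},\quad
w_2=\frac{3\xi^2+\frac32\xi-AB}{2\sqrt{A(A-\frac34)B(B-\frac34)}}. \label{w12}
\end{equation}
For $a\geq b\geq1$, the ends of the spectrum are at $\xi=-b(a+1)$ and $\xi=ab$. Substitution gives
\begin{align}
w_J(a,b|a-b)&=\sqrt{r_J(b)/r_J(a)},\nonumber\\
w_J(a,b|a+b)&=(-1)^J\sqrt{r_J(a)\,r_J(b)}, \label{ends}
\end{align}
where
\begin{equation}
r_1(a)=\frac a{a+1},\quad r_2=r_1\rho,\quad \rho(a)=\frac{a-1/2}{a+3/2}.
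\end{equation}
The function $\rho$ is increasing, and $1/5\leq\rho<1$ for $a\geq1$.

Until Sec.~\ref{ranks} we work in the half-plane
\begin{equation}
k^{(2)}>0,\qquad k^{(J)}=0\quad(J\geq3), \label{half}
\end{equation}
and write $t=k^{(1)}/k^{(2)}$. For $S=1$, a bond is
\begin{equation}
\tfrac12k^{(1)}\,\mathbf S_i\!\cdot\!\mathbf S_{i+1}-\tfrac3{10}k^{(2)}\big[2(\mathbf S_i\!\cdot\!\mathbf S_{i+1})^2+\mathbf S_i\!\cdot\!\mathbf S_{i+1}\big]
\end{equation}
up to a constant. The bonds are independent and identically distributed. As in Ref.~\cite{QHM}, we use a power law with disorder strength $D\gg1$,
\begin{equation}
{\cal P}(k^{(2)})\propto\big(k^{(2)}\big)^{1/D-1},\qquad0<k^{(2)}<\Omega_0. \label{bare}
\end{equation}
The distribution of $k^{(1)}$ is specified in Sec.~\ref{ens}.

\section{Method: Strong-Disorder Renormalization Group}\label{method}

The SDRG projects the strongest bond onto its ground multiplet. Call it bond 2, let it join spins $a$ and $b$, and call its neighbors bonds 1 and 3. We take the decimation rules from Ref.~\cite{QHM} and write them in the normalization above.

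If the ground multiplet has spin $c>0$, it replaces the pair, and first-order perturbation theory gives
\begin{equation}
\tilde k_1^{(J)}=w_J(a,c|b)\,k_1^{(J)},\quad\tilde k_3^{(J)}=w_J(b,c|a)\,k_3^{(J)}. \label{first}
\end{equation}
If it is a singlet, the pair is removed. Bonds 1 and 3 then merge at second order into
\begin{equation}
\tilde k^{(J)}=\frac{2\,k_1^{(J)}k_3^{(J)}}{(2J+1)\Delta_J},\qquad\Delta_J=E(J)-E(0). \label{second}
\end{equation}

\subsection{The ground multiplet}

Let $a\geq b\geq1$. In the half-plane (\ref{half}), $E$ is a strictly concave function of $\xi$, so its minimum lies at an end of the spectrum. By Eq.~(\ref{ends}), the ground multiplet is $c=a-b$ for $t>-t_c$ and $c=a+b$ for $t<-t_c$, where
\begin{equation}
t_c=\sqrt{\frac{\rho(b)}{\rho(a)}}\,\frac{1-r_2(a)}{1+r_1(a)}=\frac3{2a+3}\sqrt{\frac{\rho(b)}{\rho(a)}}.
\end{equation}
We call the bond \emph{subtracting} in the first case and \emph{summing} in the second. The threshold obeys
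\begin{equation}
\frac1{4a}\leq t_c\leq\frac35. \label{tc}
\end{equation}
All renormalized spins are therefore positive multiples of $S$, and none is smaller than 1.

\subsection{First-order steps}

One of $a,b,c$ is the sum of the other two, so Eq.~(\ref{ends}) supplies every factor in Eq.~(\ref{first}). For $c=a-b>0$, the factor is $\sqrt{r_J(c)/r_J(a)}$ on the side of $a$ and $(-1)^J\sqrt{r_J(b)r_J(c)}$ on the side of $b$. For $c=a+b$, the factors are $\sqrt{r_J(a)/r_J(c)}$ and $\sqrt{r_J(b)/r_J(c)}$.

Thus $k^{(2)}$ is always multiplied by a number in $[1/10,1]$, and $|t|$ by a number in $[1,5]$. Unlike the Heisenberg coupling, the quadrupolar coupling never changes sign. The accidental zeros met in Ref.~\cite{QHM} do not occur either.

\subsection{Second-order steps}

Here $a=b$ and $\Delta_2>0$, so $\tilde k^{(2)}>0$. Equation (\ref{w12}) gives
\begin{equation}
\Delta_1=\frac{k_2^{(2)}(3+t_2)}A,\quad\Delta_2=3\Delta_1-\frac{36\,k_2^{(2)}}{A(4A-3)}.
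\end{equation}
Hence
\begin{equation}
\tilde t=\gamma\,t_1t_3,\qquad\gamma=5-\frac{60}{(4A-3)(3+t_2)}. \label{gamma}
\end{equation}
We always have $0<\gamma<5$, and $\gamma\geq1$ if $t_2\geq0$.

\subsection{Two closed classes of bonds}\label{classes}

The half-plane (\ref{half}) is therefore invariant. Within it, call a bond Q if $t=0$ and F if $|t|\geq1$. By Eq.~(\ref{tc}), a Q bond is subtracting, and an F bond is subtracting or summing according to the sign of $t$, whatever the spins are.

If every bond is Q or F, this remains so. First-order steps preserve the class of each bond. A merged bond is F if both parents are F, and it is Q otherwise.

So far we have kept all prefactors. We now make the standard approximation \cite{Fisher,QHM} of dropping them when bonds are ordered by energy. They are bounded by powers of the spin sizes, which will have exponential tails, while the logarithmic width of the bond distribution is at least $D$ and diverges along the flow.

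Let $\Omega$ be the cutoff, $\Gamma=\ln(\Omega_0/\Omega)$, and $\zeta=\ln(\Omega/\max_J|k^{(J)}|)$. First-order steps then leave $\zeta$ unchanged. For Q bonds, and for F bonds with $t$ of order one, second-order steps give $\tilde\zeta=\zeta_1+\zeta_3$.

\section{Technical summary of the RG flow}\label{tech}

Let $x_m$ be the fraction of active spins with size $mS$. We will show three things.

(i) Starting from a uniform chain, in the ensembles considered, the sizes are geometric at every scale:
\begin{equation}
x_m=(1-q)\,q^{m-1}. \label{geo}
\end{equation}
Subtracting bonds leave $q$ unchanged and summing bonds increase it.

(ii) If the summing bonds die out while $q<1$, the flow ends at an infinite-randomness fixed point with the exponent (\ref{main}). The endpoint $q=0$ is the pairwise random singlet fixed point on the rank-2 axis of Ref.~\cite{QHM}.

(iii) The parameter $q$ is exactly marginal and is determined by the tail of the spin distribution. Other deformations of that distribution decay, as do weak couplings of other ranks and short-range correlations.

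\section{Fixed points and their stability}\label{fp}

\subsection{Flow equations}

Suppose that all spins and bonds are independent. Suppose also that whether a bond sums or subtracts does not depend on the spins. This will hold in both ensembles of Sec.~\ref{ens}.

A decimation either builds one spin from two spins and a bond, or builds one bond from three bonds and two spins. The weight of a renormalized configuration, summed over its histories, therefore remains a product of one factor per spin and one per bond. Independence is preserved.

Let $P(\zeta)$ be the bond distribution and $u=P(0)$. Let $\epsilon$ be the fraction of the bonds at the cutoff that are summing. A decimation yields a singlet with probability
\begin{equation}
p=(1-\epsilon)\sum_mx_m^2.
\end{equation}
We use the RG time $d\tau=u\,d\Gamma$, denote $d/d\tau$ by a dot, and write $\star$ for convolution in $\zeta$. Counting gains and losses gives
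\begin{align}
\dot x_m={}&2(1-\epsilon)\sum_{j\geq1}x_jx_{m+j}+\epsilon\sum_{j=1}^{m-1}x_jx_{m-j}\nonumber\\
&-(1-p)x_m,\label{xflow}\\
\partial_\Gamma P={}&\partial_\zeta P+u\,[\,p\,P\star P+(1-p)P\,],\label{Pflow}\\
\dot n={}&-(1+p)\,n, \label{nflow}
\end{align}
where $n$ is the density of active spins. Equations of this form were written for finitely many anyon species in Ref.~\cite{FLTR}.

The bare distribution (\ref{bare}) is $P=ue^{-u\zeta}$ with $u=1/D$. Substitution shows that Eq.~(\ref{Pflow}) preserves this form for any $p(\Gamma)$, with
\begin{equation}
\frac{d}{d\Gamma}\frac1u=p. \label{u}
\end{equation}
If $p$ tends to a positive limit, the width $1/u\simeq p\Gamma$ diverges. Equation (\ref{nflow}) then gives $n\sim\Gamma^{-1/\psi}$ with
\begin{equation}
\psi=\frac p{1+p}. \label{psi}
\end{equation}
Values $p=1/(N-1)$ reproduce the known exponents $1/N$ \cite{HM,FLTR}. Since $p\leq1$, no fixed point of this type has $\psi>1/2$.

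\subsection{The line of fixed points}

For the distribution (\ref{geo}),
\begin{align}
&\sum_mx_m^2=\frac{1-q}{1+q},\qquad\sum_{j\geq1}x_jx_{m+j}=\frac q{1+q}\,x_m,\nonumber\\
&\sum_{j=1}^{m-1}x_jx_{m-j}=x_m+(1-q)\frac{\partial x_m}{\partial q}.
\end{align}
The second identity is the classical invariance of the geometric law under absolute differences; see, e.g., Ref.~\cite{PR}.

When we insert these identities in Eq.~(\ref{xflow}), the terms proportional to $x_m$ cancel and only $\epsilon(1-q)\,\partial x_m/\partial q$ remains. The geometric form is thus an exact solution for any $\epsilon(\tau)$, with
\begin{equation}
\dot q=\epsilon\,(1-q). \label{q}
\end{equation}

A uniform chain starts at $q=0$. If $\epsilon\to0$ with a finite integral, then $q$ tends to a limit below 1 and $p\to(1-q)/(1+q)$. Equation (\ref{psi}) becomes
\begin{equation}
\psi=\frac{1-q}2=\frac12\exp\Big(-\int_0^\infty\epsilon\,d\tau\Big). \label{master}
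\end{equation}

\subsection{Attraction of other spin distributions}\label{attr}

Now set $\epsilon=0$ and allow any initial distribution with
\begin{equation}
c_1\leq x_m(0)/q^m\leq c_2\qquad\text{for all }m, \label{tail}
\end{equation}
where $c_1,c_2>0$ and $0<q<1$. We show that it converges to Eq.~(\ref{geo}). The deviation need not be small.

In terms of $R_m=x_m/q^m$ and $\lambda_j=2x_jq^j$, Eq.~(\ref{xflow}) reads
\begin{equation}
\dot R_m=\sum_{j\geq1}\lambda_j\,(R_{m+j}-R_m)+\kappa R_m,
\end{equation}
where $\kappa$ does not depend on $m$. Regard $\lambda_j(\tau)$ and $\kappa(\tau)$ as given. The shifts in $m$ commute, so the solution is
\begin{equation}
R_m(\tau)=Z(\tau)\,\big\langle R_{m+W}(0)\big\rangle,\qquad W=\sum_jj\,\nu_j. \label{poisson}
\end{equation}
Here $Z>0$, and the $\nu_j$ are independent Poisson variables with means $\Lambda_j=\int_0^\tau\lambda_j\,d\tau'$.

It follows that $Zc_1\leq R_m\leq Zc_2$ at all times. Normalization then implies $x_1\geq(1-q)c_1/c_2$, so $\Lambda_1$ grows at least linearly in $\tau$.

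The Poisson law is unimodal, so
\begin{equation}
\sum_l\big|\Pr(\nu_1=l)-\Pr(\nu_1=l-1)\big|=2\max_l\Pr(\nu_1=l),
\end{equation}
which is $O(\Lambda_1^{-1/2})$. Equation (\ref{poisson}) therefore gives $|R_{m+1}-R_m|\leq Zc_2\,O(\tau^{-1/2})$. Dividing by $R_m\geq Zc_1$, we obtain
\begin{equation}
\frac{x_{m+1}}{x_m}=q\,\big[1+O(\tau^{-1/2})\big]
\end{equation}
uniformly in $m$. This proves convergence.

The fixed point is thus selected by the decay rate of the tail, however small the weight in that tail. This is why the line cannot be reached from spins of bounded size by subtracting bonds alone.

\subsection{Couplings of other ranks}\label{ranks}

Add a weak coupling of rank $J\neq2$ to a chain on the line, and define $X=\ln|k^{(2)}/k^{(J)}|$. Up to prefactors, $X$ is unchanged by first-order steps and is additive in second-order steps. If $X$ is large on all bare bonds, it therefore stays large, and the sequence of decimations is unchanged.

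To find its growth, let $\mu(\zeta)=P(\zeta)\langle X\rangle_\zeta$, where the average is over bonds with given $\zeta$. This function obeys
\begin{equation}
\partial_\Gamma\mu=\partial_\zeta\mu+u\,[\,2p\,P\star\mu+(1-p)\mu\,].
\end{equation}
The solution is $\langle X\rangle_\zeta=\alpha+\beta u\zeta$, with $\dot\alpha=\beta$ and $\dot\beta=p(\alpha+\beta)$. Since $\Gamma\sim e^{p\tau}$, we find $\langle X\rangle\sim\Gamma^\phi$ with $\phi(\phi-1)=1/p$, that is,
\begin{equation}
\phi=\frac12\left(1+\sqrt{\frac{5+3q}{1-q}}\,\right).
\end{equation}
The typical ratio $|k^{(J)}/k^{(2)}|$ vanishes as $\exp(-{\rm const}\times\Gamma^\phi)$. This is the stability criterion of Ref.~\cite{QHM}, whose golden-mean exponent is recovered at $q=0$.

Rank 1 needs a closer look. First-order steps amplify $|t|$, so a rare bond that survives many of them can become summing. We now bound the frequency of such events, evaluated along the unperturbed flow.

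Suppose that initially $|t|\leq t_0$. By Sec.~\ref{method}, $|t|\leq\bar t$, where $\bar t$ starts at $t_0$, is multiplied by 5 at each neighboring first-order step, and becomes $5\bar t_1\bar t_3$ in a merger. A nonzero difference of two geometric spins is again geometric, so $\bar t$ is independent of the current spin sizes. The function $M(\zeta)=P(\zeta)\langle\bar t\,\rangle_\zeta$ obeys
\begin{equation}
\partial_\Gamma M=\partial_\zeta M+u\,[\,5p\,M\star M+9(1-p)M\,].
\end{equation}
Compared with Eq.~(\ref{Pflow}), the extra term $8(1-p)uM$ comes from first-order steps, which occur at rate $(1-p)u$ on each side.

The solution is $M=yu\,e^{-su\zeta}$, with
\begin{equation}
\dot s=p\,(s-5y),\qquad\dot y=y\,(9-8p-s),
\end{equation}
and $s(0)=1$, $y(0)=t_0$. As long as $y\leq1/10$, we have $s\geq(1+e^{p\tau})/2$. Using $e^{p\tau}=1+p\Gamma/D$, this gives
\begin{equation}
y\leq t_0\,(1+p\Gamma/D)^{9/p}\,e^{-\Gamma/2D}.
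\end{equation}
For small enough $t_0$ the right-hand side never reaches $1/10$, so the bound holds at all scales.

Now $y$ is the mean of $\bar t$ at the cutoff. By Eq.~(\ref{tc}) and Markov's inequality, the fraction of summing decimations is at most $4\langle a+b\rangle y=8Sy/(1-q)$. It is exponentially small in $\Gamma$, and its integral over $\tau$ is $O(t_0)$. Moreover, these events cannot take the chain out of the half-plane (\ref{half}). They only produce spins of sizes already present in Eq.~(\ref{geo}).

\section{Two exactly solvable ensembles}\label{ens}

\subsection{Strong ferromagnetic bonds}

Draw $k^{(1)}$ independently of $k^{(2)}$. With probability $1-q$ it is zero. With probability $q$ it is negative, with a broadly distributed magnitude much larger than $\Omega_0$.

The FM bonds are of class F and are decimated first. They produce only sums, so no signs change and no bonds merge during this stage. Each run of $m-1$ consecutive FM bonds locks into a spin $mS$. The run lengths are independent and have exactly the distribution (\ref{geo}).

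The remaining bonds are all Q and still follow Eq.~(\ref{bare}). The chain therefore arrives on the line at $\Omega=\Omega_0$. From then on $p=(1-q)/(1+q)$, and
\begin{equation}
n(\Gamma)=(1-q)\left(1+\frac{p\,\Gamma}D\right)^{-2/(1-q)}. \label{nexact}
\end{equation}
This is Eq.~(\ref{main}), with $q$ equal to the concentration of FM bonds. For example, a spin-1 chain in which one bond in five is a strong FM bond has $\psi=2/5$.

\subsection{No separation of scales}

The gap between the two energy scales is not essential. Let $t=0$ with probability $1-f$, and $t=\pm1$ with probability $f/2$ each, independently of $k^{(2)}$. All bonds now have the same distribution of strengths.

The signs of the F bonds are unbiased and independent. They remain so under the sign flips and products generated by the flow. Half of the F bonds at the cutoff are thus summing, independently of the spins, as assumed in Sec.~\ref{fp}.

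Let $\Phi(\zeta)$ be the part of $P$ due to F bonds. A merged bond is F only if both parents are, so
\begin{equation}
\partial_\Gamma\Phi=\partial_\zeta\Phi+u\,[\,p\,\Phi\star\Phi+(1-p)\Phi\,].
\end{equation}
We again write $\Phi=yu\,e^{-su\zeta}$, so that $\epsilon=y/2$. The whole flow reduces to
\begin{align}
&\dot y=y\,(1-s),\quad\dot s=p\,(s-y),\quad\dot q=\tfrac12y\,(1-q),\nonumber\\
&p=\Big(1-\frac y2\Big)\frac{1-q}{1+q},
\end{align}
with $y(0)=f$, $s(0)=1$ and $q(0)=0$.

For $f<1$, $s$ increases and $y$ decreases, so $s-y\geq1-f$. For $\tau\leq1$ we have $1-q\geq e^{-1/2}$, and hence $p\geq e^{-1/2}/4>1/7$. It follows that $s(1)\geq1+(1-f)/7$, and that $y\leq f\,e^{-(1-f)(\tau-1)/7}$ for $\tau\geq1$. Therefore
\begin{equation}
I(f)\equiv\int_0^\infty y\,d\tau\leq f\Big(1+\frac7{1-f}\Big).
\end{equation}
By Eq.~(\ref{master}), every $f<1$ flows to the line, with
\begin{equation}
\psi=\tfrac12\,e^{-I(f)/2}.
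\end{equation}

The exponential bound on $y$ is uniform on compact subsets of $[0,1)$. Hence $I$ is continuous there, and it vanishes at $f=0$. At $f=1$ the solution is $y\equiv1$, so continuity on finite time intervals gives $I\to\infty$ as $f\to1$. Thus $\psi$ again takes every value in $(0,1/2)$. In this ensemble the spins grow without bound only at $f=1$.

\section{Summary of results}\label{sum}

For every $S\geq1$, the random SU(2)-symmetric chain has a line of infinite-randomness fixed points on the rank-2 axis. The spin sizes follow Eq.~(\ref{geo}), and the tunneling exponent is $\psi=(1-q)/2$. Together with the pairwise phase at $q=0$, the line realizes the whole range $(0,1/2]$ allowed by Eq.~(\ref{psi}).

The thermodynamics follows in the usual way, by treating the spins active at $\Omega=T$ as free:
\begin{equation}
\chi\sim\frac1{T\,|\ln T|^{2/(1-q)}},\qquad C\sim\frac1{|\ln T|^{1+2/(1-q)}}.
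\end{equation}

FM bonds act very differently on the rank-1 and rank-2 axes. In a Heisenberg chain, unequal spins keep generating new FM bonds, and the result is the large spin phase \cite{WFSL}. On the rank-2 axis no such bonds are generated. The FM bonds die out, but they leave behind a tail of large spins that fixes $\psi$ at all lower energies.

\section{Outlook}\label{out}

Like those of Refs.~\cite{QHM,QLHM,FLTR}, our results are statements about the SDRG and are not theorems about the quantum Hamiltonian. The solutions of Sec.~\ref{ens} and the convergence of Sec.~\ref{attr} are exact for the flow equations. Stability against other ranks and against correlations was established at leading order in the perturbation.

We have bounded the frequency of the rare summing events in Sec.~\ref{ranks}, but we have not solved for their feedback. Equation (\ref{q}) suggests that they only shift $q$ slightly. It does not apply directly, because their probability depends on the spin sizes.

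It remains to locate the boundary with the large spin phase for general distributions of $t$, and to compute the correlation and entanglement exponents along the line. The spin-1 chain at moderate $q$ is the natural place for a numerical test, with Eq.~(\ref{nexact}) as the prediction.

\appendix*
\section{Short-range correlations}

We linearize around a product solution with $\epsilon=0$ and $P=ue^{-u\zeta}$. To first order, a short-range perturbation is a sum of terms, each of which changes the law of a finite window of consecutive spins and bonds. We assume that these terms are smooth and decay exponentially in the $\zeta$'s. We follow one term, keeping in the window every renormalized variable that depends on it. Outside the window the product law still holds.

Call a bond \emph{inner} if both of its spins lie in the window. An inner bond is built only from bonds that were inner initially. Its $\zeta$ is thus at most their initial sum minus the elapsed $\Gamma$. Windows that still contain an inner bond therefore have a weight exponentially small in $\Gamma$.

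Two kinds of window remain: one spin together with its two bonds, or a single bond. A bond in such a window merges with outside bonds on $\sigma=1$ or $\sigma=2$ sides, respectively. As a function of the $\zeta$ of this bond, the perturbation $\varrho$ obeys
\begin{equation}
\partial_\Gamma\varrho=\partial_\zeta\varrho+\sigma pu\,(P\star\varrho-\varrho)+\dots
\end{equation}
The omitted terms either act only on the other variables of the window, or are sources. Up to exponentially small corrections, the sources are proportional to $P$ for $\sigma=1$. Once the case $\sigma=1$ is settled, they are proportional to $P\star P$ for $\sigma=2$.

Define $G=(u+\partial_\zeta)^\sigma\varrho$. This operator annihilates the sources. Using $(u+\partial_\zeta)(P\star\varrho)=u\varrho$ and $du/d\Gamma=-pu^2$, we find
\begin{equation}
\partial_\Gamma G=\partial_\zeta G-\sigma pu\,G+\dots,
\end{equation}
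where the remaining terms act on the other variables. Thus $G$ is transported toward $\zeta=0$ at unit speed and leaves the system. It decays exponentially in $\Gamma$, so $\varrho$ approaches the kernel of $(u+\partial_\zeta)^\sigma$.

For $\sigma=1$, this means that the bond acquires the law $P$ and decouples from the spin. For $\sigma=2$, it leaves a combination of $e^{-u\zeta}$ and $\zeta e^{-u\zeta}$, which after normalization is a change of $u$.

The perturbation therefore reduces to a change of $u$ and a change of the $x_m$. The first is irrelevant by Eq.~(\ref{u}). The second is covered by Sec.~\ref{attr} whenever it respects the tail condition (\ref{tail}).

\end{document}
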